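# The length spectrum of a random surface of prescribed genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petri proved that the numbers of short circuits on a random gluing of $2N$ triangles remain asymptotically Poisson when the genus is conditioned to be typical or maximal. These surfaces have $n=O(\log N)$ vertices. We show that his conclusion holds exactly when $n=o(\sqrt N\log N)$, and we find the threshold and the critical law for each type of circuit. For non-separating circuits we find the limit law for every limiting value of $g/N$. When $g/N$ tends to a point of $(0,1/2)$, we prove that the edge-length spectrum converges to a Poisson process with intensity $(\cosh(\kappa\ell)-1)/\ell$, for an explicit $\kappa$.

## 1. Introduction

Glue $2N$ oriented triangles along a uniformly random pairing of their sides, and condition the surface to be connected of genus $g$. Call the resulting triangulation $T$. It has
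$$n=N+2-2g$$
vertices, which are the cusps in the hyperbolic model of Brooks and Makover [BM]. Throughout, $(g,n)$ runs through a sequence with $n\ge1$ and $N\to\infty$. We write $\theta=\lim g/N\in[0,\frac12]$ when this limit exists. Thus $\theta=\frac12$ means $n=o(N)$.

A *circuit* is a simple cycle of the dual graph. Its left and right turns spell a word $w$ in $\mathsf L,\mathsf R$. The word is defined up to cyclic shifts and up to reversal with the two letters exchanged; write $[w]$ for its class. Let $l(w)$ and $r(w)$ be the numbers of the two letters. We always assume that both are positive. Let $Z_w$ be the number of circuits of class $[w]$, and put
$$\mu_w=\frac{|[w]|}{2|w|}.$$
Fix a finite nonempty set $\mathcal W$ of inequivalent words. By *Petri's law* we mean the law of independent Poisson variables with means $\mu_w$, $w\in\mathcal W$.

### Previous results

Without conditioning, $(Z_w)$ converges to Petri's law [P1]. Petri and Thäle [PT] made this quantitative and allowed growing words. Theorems A and B of [P2] give the same limit after conditioning on a set of genera of probability bounded below ($N$ even), or on $n=1$. I know of no later extension of this range of genera. The first theorem rests on Gamburd's total variation approximation [Ga], later sharpened by Chmutov and Pittel [CP], and concerns surfaces with $n=O(\log N)$.

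For $\theta<\frac12$, Budzinski and Louf [BL] identified the local limit of $T$, and Lions [Li1] extended this to triangulations with boundaries. The local limit does not see the non-contractible cycles. For $0<\theta<\frac12$, Louf showed that the separating systole is of logarithmic order [Lo2]. For quadrangulations, he showed that very short non-separating cycles exist with probability bounded below [Lo1].

Poisson limits for length spectra are also known for Weil–Petersson surfaces [MP, BuLi], one-face maps [JL] and metric ribbon graphs [BGL].

### New results

Let $P_k(p)$ be the number of rooted planar maps with $k$ vertices, a root face of degree $p\ge1$, and all other faces triangles. It is positive exactly when $p\le 2k-2$, and $P_2(1)=P_2(2)=1$. Put
$$k(w)=1+\left\lceil \tfrac12\min(l(w),r(w))\right\rceil .$$

**Theorem 1 (sharp threshold).** *Let $k=\min_{w\in\mathcal W}k(w)$, and suppose that*
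$$\frac{n}{N^{1-1/k}\log N}\longrightarrow\xi\in[0,\infty].$$

*(a) If $\xi<\infty$, the variables $Z_w$, $w\in\mathcal W$, converge jointly to independent Poisson variables with means*
$$\mu_w\left(1+6\Big(\frac{k\xi}{6}\Big)^k\big(P_k(l(w))+P_k(r(w))\big)\right).$$

*(b) If $\xi=\infty$, then $Z_w\to\infty$ in probability whenever $k(w)=k$.*

*Consequently, Petri's law is the limit for $\mathcal W$ if and only if $n=o(N^{1-1/k}\log N)$. It is the limit for every $\mathcal W$ if and only if $n=o(\sqrt N\log N)$.*

This contains Theorem B of [P2]. Averaging over the genus gives Theorem A, without the parity restriction. As an example, if $n\sim\xi\sqrt N\log N$, then $Z_{\mathsf{LR}}$ is asymptotically Poisson with mean $\frac12+\frac23\xi^2$.

The additional circuits in Theorem 1 are separating. To describe the non-separating ones, define $\kappa\in[0,\infty]$ by
$$1-2\theta=\frac{3\kappa\coth(\kappa/2)}{\cosh\kappa+5}. \tag{1}$$
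This is the equation of [BL, Theorem 1], with their parameter $h=1/(2+2\cosh\kappa)$. It defines an increasing bijection $\theta\mapsto\kappa$. Set
$$R=\frac1{2\cosh\kappa+10},\quad \sigma=\sqrt{1-8R},\quad S=\frac{1-\sigma}2,\quad \lambda=R\sigma,\quad \Psi=1-12R,$$
and, expanding at $z=\infty$,
$$c_p=[z^{-1}]\,\frac{(z+S+R/z)^p}{z^2-\sigma z+R}. \tag{2}$$

**Theorem 2 (all genera).** *Let $\theta\in[0,\frac12]$, and let $Z_w^{\rm ns}$ count the non-separating circuits of class $[w]$. Then $(Z_w^{\rm ns})_{w\in\mathcal W}$ converges in distribution. The limit has means $\mu_w\Psi c_{l(w)}c_{r(w)}$. It is zero for $\theta=0$. For $\theta>0$ it is determined by its joint cumulants, which are given by (16) below. It is Petri's law if and only if $n=o(N)$.*

Now consider closed walks along the edges of $T$ itself. The *length* of a free homotopy class on the closed surface is the least number of edges of a closed walk in that class. Let $X_\ell$ be the number of nontrivial, primitive, unoriented classes of length $\ell$.

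**Theorem 3 (a discrete Mirzakhani–Petri law).** *Let $0<\theta<\frac12$. The variables $X_1,X_2,\dots$ converge jointly to independent Poisson variables with means*
$$\frac{\cosh(\kappa\ell)-1}{\ell}.$$
*In particular, the probability that $T$ has no non-contractible cycle of length at most $L$ tends to*
$$\exp\Big(-\sum_{\ell\le L}\frac{\cosh(\kappa\ell)-1}{\ell}\Big).$$

The intensity in [MP] is $(\cosh t-1)\,dt/t$. The constant $\kappa$ also governs typical distances in $T$, which are asymptotic to $\kappa^{-1}\log N$ [Li2].

As in [P2], we cut out a configuration and replace it by polygons. In place of characters, we use Tutte's equation to reduce the resulting counts to ratios of numbers of triangulations. The ratio needed for Theorem 1 is found in Section 4 from invariance under edge flips.

Constants $C,\delta>0$ may change from line to line. They depend only on fixed data.

## 2. Counting closed triangulations

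Let $\tau_{g,n}$ count rooted triangulations of genus $g$ with $n$ vertices. Put $\tau_{0,1}=\tau_{0,2}=1$, and $\tau_{g,n}=0$ if $g<0$ or $n<1$. Call $s=2g+n=N+2$ the *size* of $(g,n)$, and write $s_i$ for the size of $(g_i,n_i)$.

Each isomorphism class of $T$ has probability proportional to $1/|\mathrm{Aut}\,T|$. So if a kind of marking destroys all automorphisms, the expected number of markings of $T$ is $6N/\tau_{g,n}$ times the number of marked triangulations.

We use the following three results.

**The Goulden–Jackson recurrence** [GJ]. For $N\ge2$,
$$\begin{aligned}(N+1)\tau_{g,n}={}&4N(3N-2)(3N-4)\tau_{g-1,n}+4(3N-1)\tau_{g,n-1}\\&+4\sum(3s_1-4)(3s_2-4)\tau_{g_1,n_1}\tau_{g_2,n_2},\end{aligned}\tag{3}$$
where the sum is over $(g_1,n_1)+(g_2,n_2)=(g,n)$ with $s_1,s_2\ge2$. In particular, uniformly in $g$ and in $K\ge2$,
$$\frac{\tau_{g-1,n}}{\tau_{g,n}}\le\frac{1+o(1)}{36N^2},\qquad \sum_{s_1,s_2\ge K}\tau_{g_1,n_1}\tau_{g_2,n_2}\le \frac CK\,\tau_{g,n}. \tag{4}$$

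**The Budzinski–Louf asymptotics** ([BL, Theorem 3 and Section 5]; see also [BCL, Section 2.2]). The function $\lambda(\theta)$ is continuous and strictly decreasing, from $\lambda_c=1/(12\sqrt3)$ to $0$. For $\theta\in[0,\frac12]$,
$$\frac{\tau_{g,n-1}}{\tau_{g,n}}\to\lambda(\theta),\qquad \log\tau_{g,n}=2g\log\frac{12g}{e}+s\varphi(\theta)+o(s). \tag{5}$$
Here $\varphi(\theta)=\theta\int_2^{1/\theta}\log\frac1{\lambda(1/u)}\,du$, extended continuously by $\varphi(0)=-\log\lambda_c$. The case $\theta=\frac12$ of the first limit follows from (6) below.

By compactness, both estimates are uniform when $\theta$ is replaced by $g/s$. The integrand is strictly decreasing in $u$, so $\varphi$ is strictly concave.

**Planar enumeration** (see [Kr]). Let $R(t),S(t)$ be the power series without constant term that satisfy $R=t+2RS$ and $S=S^2+2R$. They converge for $|t|\le\lambda_c$, and
$$U(t):=\sum_{j\ge2}\tau_{0,j}t^j=tS(t)-R(t)^2.$$
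Differentiating gives $U'(t)=S(t)$. The values of the two series at $t=\lambda$ are the numbers $R,S$ of Section 1.

A *leaf* is a vertex of degree one. It lies inside a self-folded triangle. Remove this triangle and the one across its loop, and collapse the resulting digon to an edge directed away from the leaf's neighbour. For $N\ge2$, this is a bijection from triangulations with a marked leaf to rooted triangulations with one vertex fewer. Hence
$$x_{g,n}:=6N\frac{\tau_{g,n-1}}{\tau_{g,n}}=\mathbb E[\text{number of leaves}]\le n. \tag{6}$$

The next lemma controls the ways in which a surface can split. Related estimates for $\theta<\frac12$ appear in [BCL, Lo2]. When $\theta>0$, fix $\lambda<\lambda_1<\lambda_2<\lambda_c$ and put
$$\beta=\min(\lambda_1,n/N)/\lambda_2 .$$
Then $\beta$ is bounded away from $1$, and $\beta=O(n/N)$.

**Lemma 4.** *Let $\theta>0$. Fix integers $r,d,G,A\ge0$ and $f\in\mathbb Z$. For $N$ large and all $F\ge0$,*
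$$\frac1{\tau_{g,n}}\sum(s-s_0+1)^A\prod_{i=0}^r\tau_{g_i,n_i}\le CN^{-2G}(F+1)^C\beta^F+e^{-\delta N}.$$
*The sum is over families with $\sum g_i=g-d$, $\sum n_i=n-f$, $s_0=\max s_i$, $g-g_0\ge G$ and $n-n_0\ge F$.*

*Proof.* Write $h=g-g_0$, $j=n-n_0$ and $m=2h+j=s-s_0$. Fix a small $\varepsilon>0$.

First let $m\le\varepsilon N$. Decreasing $g$ and $n$ one step at a time and using (4)–(6) gives
$$\tau_{g_0,n_0}\le N^{-2h}\min(\lambda_1,n/N)^j\,\tau_{g,n}.$$
By (5) and the continuity of $\varphi$ at $0$, there is a constant $C_1$ such that
$$\tau_{g_i,n_i}\le C(C_1s_i)^{2g_i}\lambda_2^{-n_i}$$
for all $(g_i,n_i)$. For $i\ge1$ we have $s_i\le m+|f|$. The normalized summand is therefore at most
$$C(m+1)^AN^{-2d}\Big(\frac{C_1(m+|f|)}N\Big)^{2(h-d)}\beta^j .$$
Choose $\varepsilon$ so that the fraction is at most $\frac12$. Since $h\ge\max(G,d)$, the summand is then at most
$$C(m+1)^{A+2G}N^{-2G}4^{-h}\beta^j.$$
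The number of families with given $h,j$ is polynomial in $m$. Summing over $h\ge0$ and $j\ge F$ gives the first term of the bound.

Now let $m>\varepsilon N$. There are polynomially many families, so it suffices to bound each term exponentially. Along any sequence of such families, pass to a subsequence with $s_i/N\to\alpha_i\le1-\varepsilon$ and $g_i/s_i\to\theta_i$. Then $\sum\alpha_i=1$ and $\sum\alpha_i\theta_i=\theta$. By (5),
$$\frac1N\log\frac{\prod_i\tau_{g_i,n_i}}{\tau_{g,n}}\longrightarrow\sum_i2\alpha_i\theta_i\log\frac{\alpha_i\theta_i}{\theta}+\Big(\sum_i\alpha_i\varphi(\theta_i)-\varphi(\theta)\Big).$$
Both terms are nonpositive. If the second vanishes, then $\theta_i=\theta$ whenever $\alpha_i>0$, and the first is negative. So the limit is always negative, which gives a uniform exponential bound. ∎

For $0<\theta<\frac12$, convergence of the following ratio is due to Louf [Lo2]. We need its value, and also the endpoints.

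**Lemma 5.** *For every $\theta\in[0,\frac12]$, we have $36N^2\tau_{g-1,n}/\tau_{g,n}\to\Psi$.*

*Proof.* Divide (3) by $N\tau_{g,n}$. If $\theta>0$, Lemma 4 shows that the terms whose smaller part has positive genus are negligible. It also shows that the remaining terms have uniformly small tails. So the limit is
$$1-12\lambda-24\sum_{j\ge2}(3j-4)\tau_{0,j}\lambda^j=1-12\lambda-24(4R^2-\lambda S)=1-12R.$$
If $\theta=0$, Fatou's lemma gives the same expression as an upper bound, and it equals $0$. ∎

## 3. Boundaries and patterns

### Maps with boundary

For $\mathbf p=(p_1,\dots,p_b)$, let $W_{g,n}(\mathbf p)$ count the connected maps of genus $g$ with $n$ vertices, $b$ labelled boundary faces of degrees $p_i\ge1$, and all other faces triangles. Each boundary face has a marked side. Boundaries need not be simple or disjoint. By Euler's formula, such a map has
$$e(\mathbf p)=3(N+b)-\sum p_i$$
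edges and $2(N+b)-\sum p_i$ triangles. In particular $P_k(p)=W_{0,k}(p)$.

Put $W_{0,1}(0)=1$, and let every other $W$ with a zero argument vanish. Collapsing a digon gives
$$W_{g,n}(2)=\tau_{g,n}\quad(s\ge2),\qquad W_{g,n}(2,\mathbf q)=2e(\mathbf q)W_{g,n}(\mathbf q)\quad(\mathbf q\neq\emptyset). \tag{7}$$
Deleting the marked edge of the first boundary gives Tutte's equation: for $p\ge1$,
$$\begin{aligned}W_{g,n}(p,\mathbf q)={}&W_{g,n}(p+1,\mathbf q)+\sum_jq_jW_{g,n}(p+q_j-2,\mathbf q\setminus q_j)\\&+\sum_{a+a'=p-2}\Big(W_{g-1,n}(a,a',\mathbf q)+\sum W_{g_1,n_1}(a,\mathbf q_1)W_{g_2,n_2}(a',\mathbf q_2)\Big).\end{aligned}\tag{8}$$
The last sum is over all splittings of $(g,n)$ and of the labelled list $\mathbf q$.

By (8), $W$ is nonincreasing in each $p_i\ge1$. Also $W(1,1,\dots,1)=W(2,1,\dots,1)$, except that $W_{0,1}(1,1)=1$. Induction on $b$ using (7) gives
$$W_{g,n}(\mathbf p)\le C_b\,s^{b-1}\tau_{g,n}. \tag{9}$$

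**Lemma 6.** *For every $\theta\in[0,\frac12]$ we have $0<c_p\le1$ for $p\ge1$, and for fixed $\mathbf p$,*
$$W_{g,n}(\mathbf p)\sim(6N)^{b-1}\tau_{g,n}\prod_ic_{p_i}.$$

*Proof.* Let $D_a=\sum_jW_{0,j}(a)\lambda^j$, which is finite by (9). For the moment, define $c_p$ by $c_0=0$, $c_1=1$ and
$$c_p=c_{p+1}+2\sum_{a+a'=p-2}D_ac_{a'}\qquad(p\ge1). \tag{10}$$
We show that $W_{g,n}(\mathbf p)/((6N)^{b-1}\tau_{g,n})\to\prod c_{p_i}$ along all sequences with the given $\theta$. We use induction on $b$, and then on $p_1$.

Divide (8) by $(6N)^{b-1}\tau_{g,n}$. By (4), (5) and (9):

- the sum over $j$ and the terms of genus $g-1$ are $O(1/N)$;
- the products with both sizes at least $K$ contribute $O(1/K)$ in total;
- a product with one fixed factor tends to zero unless that factor has genus zero and a single boundary.

The case $p_1=2$ follows from (7), and then $p_1=1$ follows from (8). For the step from $p$ to $p+1$, a product with fixed factor $W_{0,j}(a)$ tends to $W_{0,j}(a)\lambda^jc_{a'}\prod c_{q_i}$ by induction. Letting $K\to\infty$ gives (10), as required.

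It remains to solve (10). Put $D(y)=\sum D_ay^{-a-1}$ and $c(y)=\sum c_py^{-p-1}$. The planar case of (8), and (10), give
$$D^2+(y^2-y)D=\lambda y+D_1-\lambda,\qquad c(y)\,(y^2-y+2D)=1.$$
Substituting $D_1=U(\lambda)=\lambda S-R^2$ into the first equation yields
$$(y^2-y+2D)^2=(y-S-\sigma)^2\big((y-S)^2-4R\big).$$
Under $y=z+S+R/z$ we therefore have $c(y)\,dy=dz/(z^2-\sigma z+R)$. Taking the residue of $y^pc(y)\,dy$ gives (2).

Let $z_+\ge z_-\ge0$ be the roots of $z^2-\sigma z+R$; their discriminant is $\sigma^2-4R=\Psi\ge0$. Then (2) reads
$$c_p=\sum_{\ell=1}^p u_\ell\,[z^\ell](z+S+R/z)^p,\qquad u_\ell=\sum_{i=0}^{\ell-1}z_+^iz_-^{\ell-1-i}>0. \tag{11}$$
Thus $c_p>0$, and (10) gives $c_p\le1$. ∎

### Patterns

A *pattern* $H$ is a finite set of oriented triangles with some sides paired, such that every component has an unpaired side. It is a surface with boundary. Let $\chi(H)$ be its Euler characteristic and $f(H)$ its number of interior vertices.

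An *embedding* of $H$ in $T$ is an injection of triangles, with their cyclically ordered sides, that respects the pairings of $H$. Sides unpaired in $H$ may be paired with each other in $T$.

Given an embedding, replace $H$ by one polygon for each of its boundary components, as in [P2, Section 4]. We call the result the *complement*. It is a possibly disconnected map with boundary. It has $n-f(H)$ vertices, and it determines $T$ and the embedding. Topologically, $T$ is recovered by removing a small disc from each boundary face and gluing in $H$.

The embedding is *plain* if the complement is connected. In general, let $\widehat H$ be the pattern obtained by gluing to $H$ all components of the complement except one of largest size. Then $\widehat H$ is plainly embedded, and each of its components contains a component of $H$.

**Proposition 7.** *Fix a pattern $H$ with boundary lengths $p_1,\dots,p_b$.*

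*(a) Let $d=(b-\chi(H))/2$. For every $\theta$, the expected number of plain embeddings of $H$ is*
$$(6N)^{\chi(H)}\,\frac{\tau_{g,n-f(H)}}{\tau_{g,n}}\Big(\Psi^d\prod_ic_{p_i}+o(1)\Big).$$

*(b) Let $\theta>0$ and fix $\chi_0\in\mathbb Z$. For $N$ large and all $F\ge0$, the expected number of embeddings with $\chi(\widehat H)\le\chi_0$ and $f(\widehat H)\ge F$ is at most*
$$CN^{\chi_0}(F+1)^C\beta^F+e^{-\delta N}.$$

*Proof.* The expectation in (a) equals $6N\,W_{g-d,n-f(H)}(\mathbf p)/\tau_{g,n}$. Apply Lemmas 6 and 5.

For (b), there are finitely many ways to distribute the boundaries among the components of the complement; fix one. Euler's formula then fixes $g-\sum g_i\ge0$. Suppose the largest component has type $(g_0,n_0)$ and $b_0$ boundaries. Then
$$\chi(\widehat H)=b_0-2(g-g_0),\qquad f(\widehat H)=n-n_0.$$
By (9), the expectation is at most
$$\frac{CN^{b_0}}{\tau_{g,n}}\sum(s-s_0+1)^b\prod_i\tau_{g_i,n_i}.$$
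Apply Lemma 4 with $G=\max(0,\lceil(b_0-\chi_0)/2\rceil)$. ∎

## 4. The cost of a vertex when $n=o(N)$

In this range, (5) says only that $\tau_{g,n-1}/\tau_{g,n}\to0$. We need the rate.

**Proposition 8.** *If $n=o(N)$, then $x_{g,n}\le Cn/\log(N/n)$. If in addition $n^2/(N\log N)\to\infty$, then*
$$\frac{\tau_{g,n-1}}{\tau_{g,n}}\sim\frac{n}{6N\log(N/n)}.$$

*Proof.* We may assume $n\ge2$. Write $x=x_{g,n}$, and let $d_v$ be the degree of a vertex $v$.

**Step 1: the flip identity.** Every edge not incident to a leaf borders two distinct triangles and can be flipped. Flipping the root edge, by turning it counterclockwise in its quadrilateral, permutes the rooted triangulations of type $(g,n)$ with flippable root. Hence, for any function $\Phi$,
$$\mathbb E\sum_{e\text{ flippable}}\big(\Phi(T^e)-\Phi(T)\big)=0,$$
where $T^e$ is the result of flipping $e$.

Each edge has two ends and two opposite corners. Let $\Delta_e(v)$ be the number of its opposite corners at $v$ minus the number of its ends at $v$. Flipping $e$ changes $d_v$ by $\Delta_e(v)$.

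The sum of $\Delta_e(v)$ over all edges is $d_v-d_v=0$. An unflippable edge contributes $-1$ at its leaf and $+1$ at the leaf's neighbour. From now on, sums over $e$ run over flippable edges, so
$$\sum_e\Delta_e(v)=\mathbf 1_{d_v=1}-\#\{\text{leaves adjacent to }v\}.$$

Let $d^*$ be the degree of the leaf's neighbour in a uniform triangulation with a marked leaf. Taking $\Phi=\sum_v\phi(d_v)$ gives
$$\mathbb E\sum_{v,e}\Big[\phi(d_v+\Delta_e(v))-\phi(d_v)-\phi'(d_v)\Delta_e(v)\Big]=x\,\mathbb E\big[\phi'(d^*)-\phi'(1)\big]. \tag{12}$$

**Step 2: three test functions.** Put $Q_v=\sum_e\Delta_e(v)^2$. Then $Q_v\le4d_v$. Since degrees remain positive after a flip, $\Delta_e(v)/d_v\in[-\frac23,2]$.

With $\phi(d)=d^2$, (12) gives $2x(\mathbb Ed^*-1)\le24N$, so $\mathbb Ed^*\le14N/x$. By the bijection behind (6), $d^*$ is at least the root degree of a uniform rooted triangulation of type $(g,n-1)$. Hence $\mathbb E[1/d^*]\le\frac{n-1}{6(N-1)}\le n/N$. Jensen's inequality now gives
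$$\log(N/n)\le\mathbb E\log d^*\le\log(14N/x). \tag{13}$$

With $\phi(d)=-\log d$, (12) gives $\mathbb E\sum_vQ_v/d_v^2\le Cx$.

With $\phi(d)=d\log d$, the bracket in (12) is comparable to $\Delta^2/d$, and it equals $\Delta^2/(2d)+O(\Delta^2/d^2)$. Therefore
$$x\,\mathbb E\log d^*\asymp\mathbb E\sum_v\frac{Q_v}{d_v},\qquad x\,\mathbb E\log d^*=\mathbb E\sum_v\frac{Q_v}{2d_v}+O(x). \tag{14}$$
Since $Q_v\le4d_v$, (13) and (14) prove the first assertion. In particular $x=o(n)$.

Assume from now on that $n^2/(N\log N)\to\infty$.

**Step 3: $x\to\infty$.** Every vertex $v$ has $Q_v\ge1$. Indeed, some triangle has exactly one or exactly two corners at $v$. Take its side whose ends are both at $v$, or both away from $v$. This side is flippable, since in a self-folded triangle it is the loop. It has $\Delta_e(v)\ne0$.

By (13), (14) and the Cauchy–Schwarz inequality,
$$x\log(14N/x)\ge\delta\,\mathbb E\sum_v\frac1{d_v}\ge\frac{\delta n^2}{6N}.$$
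Thus $x\to\infty$. The same argument gives $x_{g,n+1}\to\infty$.

**Step 4: loops are negligible.** Let $a_v$ be the number of loops at $v$. We claim that
$$\mathbb E\sum_va_v/d_v=o(n). \tag{15}$$

Weight a map with a boundary of length one by the inverse degree of the vertex on that boundary. The bijections behind $W(1)=W(2)=\tau$ do not increase this degree. So the total weight of the maps of type $(g',n')$, with $N'=2g'+n'-2\ge1$, is at most $\tau_{g',n'}\,n'/(6N')$. By the bijections behind (7) and (8), a second boundary of length one multiplies this bound by $6N'+4$.

Cut $T$ along a loop at $v$. Each of the two copies of $v$ has degree at most $d_v$.

A non-separating loop gives a map of type $(g-1,n+1)$ with two boundaries of length one. By (4), these loops contribute at most
$$CNn\,\frac{\tau_{g-1,n+1}}{\tau_{g,n}}\le\frac{Cn}{x_{g,n+1}}=o(n).$$

A separating loop gives two maps with $g_0+g_1=g$ and $n_0+n_1=n+1$. Use the weight in the larger one, indexed by $0$. These loops contribute at most
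$$\frac{Cn}{\tau_{g,n}}\sum\tau_{g_0,n_0}\tau_{g_1,n_1}.$$
Here $n_0\le n$. Since $W_{0,1}(1)=0$, either $g-g_0\ge1$ or $n-n_0\ge1$. Lemma 4 bounds the contribution by $Cn(N^{-2}+\beta)=o(n)$. This proves (15).

**Step 5: conclusion.** Over all edges, there are $2d_v$ ends and opposite corners at $v$. If a flippable edge has at most one of its four at $v$, then $\Delta_e(v)^2$ equals that number. If it has at least two, then either an adjacent triangle has a loop at $v$, or the flip creates a loop at $v$. An unflippable edge involves only a leaf and the base of the surrounding loop. Hence
$$|Q_v-2d_v|\le C\big(a_v+a_v'+\mathbf 1_{d_v=1}\big),$$
where $a'_v$ counts the edges that become loops at $v$ when flipped.

A flip changes degrees by a factor of at most $3$. Flip invariance therefore gives $\mathbb E\sum a'_v/d_v\le3\,\mathbb E\sum a_v/d_v$. By (14) and (15),
$$x\,\mathbb E\log d^*\sim n.$$
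Put $y=n/x$. Then (13) becomes
$$(1-o(1))\log(N/n)\le y\le(1+o(1))\big(\log(N/n)+\log(14y)\big).$$
Thus $y\sim\log(N/n)$. ∎

## 5. Circuits

Circuits $\gamma_1,\dots,\gamma_m$ define a pattern $H$, made of the triangles they visit and the pairings they cross. For fixed words there are finitely many possible $H$.

For a single circuit with word $w$, the pattern is a *strip*: an annulus with no interior vertex and with boundary lengths $l(w),r(w)$. Each circuit of class $[w]$ corresponds to $2|w|/|[w]|=1/\mu_w$ embeddings of the strip.

We shall use two observations.

1. An annular pattern without interior vertices contains exactly one circuit. Indeed, its dual graph is connected and has as many edges as vertices.
2. A circuit with word $w$ in a disc pattern surrounds at least $k(w)$ vertices, because its strip is filled by a planar map with boundary length $l(w)$ or $r(w)$. The circuit is determined by the set of vertices it surrounds, since it crosses exactly the edges leaving that set.

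### Proof of Theorem 1(a)

Here $\theta=\frac12$, so $\Psi=1$ and $c_p=1$. Also $\beta=O(N^{-1/k}\log N)$. Put $\eta=6(k\xi/6)^k$. For each fixed $j\ge1$, Proposition 8 gives
$$(6N)^j\,\tau_{g,n-jk}/\tau_{g,n}\to\eta^j.$$
For $\xi>0$ this uses its second assertion and $\log(N/n)\sim k^{-1}\log N$. For $\xi=0$ it uses the first assertion.

Fix $w_1,\dots,w_m\in\mathcal W$, with repetitions allowed. We compute the expected number of tuples of distinct circuits with these words.

Suppose that $\widehat H$ has $j$ disc components. Then $\chi(\widehat H)\le j$, and $f(\widehat H)\ge jk$ by observation 2. By Proposition 7(b), the tuples for which either inequality is strict contribute
$$O\big(N^{j-1}\beta^{jk}+N^j\beta^{jk+1}\big)+o(1)=o(1).$$

For every other tuple, $\widehat H$ consists of discs with exactly $k$ interior vertices and annuli with none. By the two observations, each component contains exactly one circuit of the tuple. So the component of $\gamma_i$ is either its strip, or its strip with one side filled by a planar map with $k$ vertices. There are $P_k(l(w_i))+P_k(r(w_i))$ such fillings.

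Conversely, for large $N$, every plain embedding of such a disjoint union gives a tuple with this $\widehat H$. By Proposition 7(a), the expectation tends to
$$\prod_{i=1}^m\mu_{w_i}\Big(1+\eta\big(P_k(l(w_i))+P_k(r(w_i))\big)\Big).$$
These are the joint factorial moments of the stated Poisson variables. ∎

### Proof of Theorem 1(b)

Passing to subsequences, we may assume that $\theta$ exists. Put $\rho=\lambda(\theta)$ if $\theta<\frac12$, and $\rho=n/(6N\log(N/n))$ if $\theta=\frac12$. In both cases $N\rho^k\to\infty$. By (5) or Proposition 8, $\tau_{g,n-j}/\tau_{g,n}\sim\rho^j$ for fixed $j$.

Fill the shorter boundary of the strip of $w$ with a fixed planar map with $k$ vertices. This gives a disc pattern $H$, of some perimeter $p$. Let $Y$ be its number of embeddings, so that $Z_w\ge\mu_wY$.

Since $T$ is connected, all embeddings of $H$ and of $H\sqcup H$ are plain. Proposition 7(a), with $d=0$, gives
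$$\mathbb EY\sim6N\rho^kc_p\to\infty.$$
It also shows that the expected number of ordered pairs of embeddings with no common triangle is asymptotic to $(\mathbb EY)^2$. Each embedding shares a triangle with only boundedly many others. Hence $\operatorname{Var}Y=o((\mathbb EY)^2)$, and $Y\to\infty$ in probability.

The final assertions of Theorem 1 follow by passing to subsequences along which $\xi$ exists. ∎

### Proof of Theorem 2

A circuit is non-separating exactly when its strip is plainly embedded. So Proposition 7(a) gives
$$\mathbb EZ_w^{\rm ns}\to\mu_w\Psi c_{l(w)}c_{r(w)}.$$
For $\theta=0$ this limit is zero, and we are done. Let $\theta>0$.

Consider an annular pattern $A$, with boundary lengths $p,q$, and circuits $\gamma_1,\dots,\gamma_m$ that are non-contractible in $A$ and not necessarily distinct. Say that they *span* $A$ if $A$ is obtained from their pattern $H$ by filling all but two of its boundary components. Define
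$$\nu(w_1,\dots,w_m)=\Psi\sum_{(A,\gamma_1,\dots,\gamma_m)}\frac{\lambda^{f(A)}c_pc_q}{|\mathrm{Aut}(A,\gamma_1,\dots,\gamma_m)|}. \tag{16}$$
The sum is over isomorphism classes of spanned annuli in which $\gamma_i$ has class $[w_i]$.

Let $L=\max_{w\in\mathcal W}|w|$. In (16) we have $p+q\le mL$. An annulus with $f$ interior vertices has $2f+p+q$ triangles, and hence at most $C(2f+mL)$ circuits of length at most $L$. By (9), the number of such annuli is at most $C(f+mL)\lambda_c^{-f-mL}$. Since $\lambda<\lambda_c$,
$$\nu(w_1,\dots,w_m)\le C^m\sum_{f\ge0}(2f+mL)^{m+1}(\lambda/\lambda_c)^f\le C'^{\,m}m!. \tag{17}$$

Now expand $\prod_iZ^{\rm ns}_{w_i}$ as a sum over tuples of circuits. No component of $\widehat H$ is a disc, so $\chi(\widehat H)\le0$. By Proposition 7(b), the tuples with $\chi(\widehat H)<0$ contribute $O(1/N)$. Those with $f(\widehat H)\ge F$ contribute at most $C(F+1)^C\beta^F+o(1)$.

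Finitely many types remain, each a disjoint union of spanned annuli. Conversely, in a plain embedding of such a union, all the $\gamma_i$ are non-separating. Apply Proposition 7(a) and let $F\to\infty$ to obtain
$$\mathbb E\prod_{i=1}^mZ^{\rm ns}_{w_i}\longrightarrow\sum_\pi\prod_{B\in\pi}\nu\big((w_i)_{i\in B}\big),$$
where $\pi$ runs over the set partitions of $\{1,\dots,m\}$. By (17), these limits are at most $C^mm!$. They therefore determine a unique law, with joint cumulants (16), and the method of moments gives convergence to it.

If $\theta=\frac12$, then $\lambda=0$ and only $f(A)=0$ contributes. By observation 1, the cumulant equals $\mu_w$ when all $w_i$ equal $w$, and vanishes otherwise. This is Petri's law. If $\theta<\frac12$, then $\Psi<1$ and $c_p\le1$, so the means are smaller than $\mu_w$. ∎

## 6. Proof of Theorem 3

Throughout this section $0<\theta<\frac12$. In a map with boundary, homotopy refers to the surface with a puncture in each boundary face.

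### 6.1. Cycles in an annulus

Consider a finite graph embedded in an open annulus. Call a closed walk *essential* if its winding number is nonzero. Let $\ell$ be the least length of an essential closed walk. We use three standard facts.

**(A1)** A closed walk of winding number $j$ has length at least $|j|\ell$, and every shortest essential closed walk is a simple cycle. To see this, split the walk at repeated vertices. Each resulting piece has winding number $0$ or $\pm1$.

**(A2)** Let $\gamma$ be a shortest essential cycle, and let $P$ be a path with ends on $\gamma$. Then $P$ is at least as long as the non-backtracking path along $\gamma$ homotopic to it. Indeed, suppose the latter has length $a$, and choose $j$ with $j\ell\ge a$. Continuing $P$ along $\gamma$ for $j\ell-a$ steps gives a closed walk of winding number $\pm j$. By (A1), $|P|\ge a$.

**(A3)** For essential simple cycles $\gamma,\gamma'$, there are essential simple cycles $\gamma\wedge\gamma'$ weakly left of both and $\gamma\vee\gamma'$ weakly right of both, with
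$$|\gamma\wedge\gamma'|+|\gamma\vee\gamma'|\le|\gamma|+|\gamma'|.$$
Take them in the boundaries of the intersection and of the union of the two left sides. These two boundaries together use each edge at most as often as $\gamma$ and $\gamma'$ do. In particular, there are a leftmost and a rightmost shortest essential cycle.

### 6.2. Short curves lie in disjoint annuli

**Lemma 9.** *Fix $\mathbf p=(p_1,\dots,p_b)$, with $b\ge0$, and an integer $L$ at least as large as every $p_i$. Let $M$ be uniform among the maps counted by $W_{g,n}(\mathbf p)$, with $M=T$ if $b=0$. Let $\Xi$ be the number of non-contractible closed walks of length at most $L$ in $M$.*

*Every moment of $\Xi$ is bounded. With probability tending to one, all these walks and all punctured boundary faces lie in a union of disjoint open annuli with connected complement.*

*Proof.* Fix a ribbon graph $\Gamma$. Consider the copies of $\Gamma$ in $M$ that contain all boundary contours and have a non-contractible closed walk in each component.

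Cut along such a copy, discard the $b$ boundary faces, and cap the holes of the remaining pieces. This gives a family of maps with boundary, with $n+O(1)$ vertices in total. Up to boundedly many choices, the family determines $M$ and the copy.

Suppose the largest piece has genus $g_0$ and $b_0$ boundaries. Let $\widehat\Gamma$ be the union of a thin neighbourhood of $\Gamma$, the punctured boundary faces, and all the other pieces. Then
$$\chi(\widehat\Gamma)=b_0-b-2(g-g_0).$$

The total weight of the possible maps $M$ is of order $N^{b-1}\tau_{g,n}$, by Lemma 6 if $b\ge1$ and directly if $b=0$. Since $\lambda>0$, a bounded shift of $n$ changes $\tau_{g,n}$ by a bounded factor. Apply (9) and Lemma 4 as in Proposition 7(b), with $n$ replaced by the total number of vertices of the pieces. We find that the expected number of copies with $\chi(\widehat\Gamma)\le\chi_0$ is $O(N^{\chi_0})$.

Each component of $\widehat\Gamma$ has boundary and is not a disc. Thus $\chi(\widehat\Gamma)\le0$, with equality only if all components are annuli.

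The union of $m$ short walks and the boundary contours has finitely many possible types. Taking $\chi_0=0$ therefore bounds $\mathbb E\,\Xi^m$. In particular, the union of all short non-contractible walks has a number of edges that is bounded in probability. Taking $\chi_0=-1$ for each possible type of this union proves the last assertion. ∎

### 6.3. Tight boundaries

A boundary is *tight* if no closed walk homotopic to its contour is shorter. It is *strictly tight* if every other such walk is longer. A map is tight if all its boundaries are.

Let $V_{g,n}(\boldsymbol\ell)$ count the tight maps among those counted by $W_{g,n}(\boldsymbol\ell)$. Write $W_g(\mathbf p;t)$ and $V_g(\boldsymbol\ell;t)$ for the generating series with weight $t$ per vertex.

We use the trumpet decomposition of Bouttier, Guitter and Miermont [BGM, Corollary 2.3, Proposition 2.4 and Remark 2.10], which builds on [BG]. For $(g,b)\neq(0,1)$,
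$$W_g(\mathbf p;t)=\sum_{\ell_1,\dots,\ell_b\ge1}V_g(\boldsymbol\ell;t)\prod_{i=1}^b[z^{\ell_i}]\Big(z+S(t)+\frac{R(t)}z\Big)^{p_i}. \tag{18}$$
Moreover, *tight annuli*, meaning tight planar maps with two boundaries, are counted by
$$V_0(\ell,\ell;t)=\ell R(t)^\ell. \tag{19}$$
This includes the degenerate annulus that consists of a single cycle.

We extract coefficients by the following rule. Suppose that $a_{g,n}=O(s^{b-1}\tau_{g,n})$ uniformly, and that $a_{g,n}/(N^{b-1}\tau_{g,n})\to a$ along all sequences with the given $\theta$. Let $B(t)$ be analytic for $|t|<\lambda_c$, apart from a possible pole at $0$. Then
$$\frac{[t^n]\,B(t)\sum_ja_{g,j}t^j}{N^{b-1}\tau_{g,n}}\longrightarrow B(\lambda)\,a. \tag{20}$$
This is dominated convergence. The uniform form of (5) and the monotonicity of $\lambda(\cdot)$ give $\tau_{g,n-j}\le\lambda_1^j\tau_{g,n}$ for all $j\ge0$, once $N$ is large.

The system (18) is unitriangular, so its inverse has entries polynomial in $R(t)$ and $S(t)$. Lemma 6, (11) and (20) give
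$$V_{g,n}(\boldsymbol\ell)\sim(6N)^{b-1}\tau_{g,n}\prod_iu_{\ell_i}. \tag{21}$$

Call a tight map *clean* if there are disjoint open discs $D_i$, where $D_i$ contains the $i$th boundary face and all shortest closed walks homotopic to it.

A tight map satisfying the conclusion of Lemma 9 is clean. Take for $D_i$ the annulus around the $i$th puncture, with the puncture filled in. Each other annulus is non-separating or surrounds another puncture, so it contains no walk homotopic to the $i$th boundary. Hence the number $V^{\rm cl}_{g,n}(\boldsymbol\ell)$ of clean maps also satisfies (21).

A *core* is a map whose boundaries are strictly tight, simple and pairwise disjoint. Let $K_g(\boldsymbol\ell;t)$ be the generating series of cores with rooted boundaries.

**Lemma 10.** *For $g\ge1$,*
$$V^{\rm cl}_g(\boldsymbol\ell;t)=K_g(\boldsymbol\ell;t)\prod_i\big(R(t)/t\big)^{\ell_i}.$$

*Proof.* In a clean map, cut each punctured disc $D_i$ along the shortest essential cycle farthest from the puncture. This cycle exists by (A3). The cut produces a tight annulus at each boundary, and what remains is a core.

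Conversely, glue a tight annulus to each boundary of a core. This is possible because the contours of a tight annulus are simple, by (A1). Let $\gamma$ be a closed walk homotopic to the $i$th boundary of the result.

If $\gamma$ lies in one of the annuli, then it lies in the $i$th, because $g\ge1$. In that case $|\gamma|\ge\ell_i$.

Otherwise, $\gamma$ uses an edge outside all the annuli. By (A2), its excursions into the annuli can be pushed onto the gluing cycles without increasing its length. The resulting walk lies in the core, is homotopic there to the $i$th boundary, and is not its contour. Hence $|\gamma|>\ell_i$.

So the glued map is clean, and the gluing cycles are its farthest shortest cycles. The two constructions are mutually inverse. For each boundary, we divide (19) by $\ell_i$ for the root of the gluing cycle, and by $t^{\ell_i}$ for the identified vertices. ∎

### 6.4. The factorial moments

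Fix $\ell_1,\dots,\ell_m\le L$, and put $\boldsymbol\ell=(\ell_1,\ell_1,\dots,\ell_m,\ell_m)$. A *band system* in $T$ is a decomposition of $T$ into

- a core of genus $g-m$ with labelled boundaries of lengths $\boldsymbol\ell$, and
- tight annuli $B_1,\dots,B_m$, where $B_j$ joins boundaries $2j-1$ and $2j$.

The gluing cycles are not rooted. Let $Y$ be the number of band systems.

Each system can be rooted in $\prod\ell_j^2$ ways, and attaching $B_j$ identifies $2\ell_j$ pairs of vertices. By (19) and Lemma 10,
$$\begin{aligned}\mathbb EY&=\frac{6N}{\tau_{g,n}}\,[t^n]\,K_{g-m}(\boldsymbol\ell;t)\prod_{j=1}^m\frac{R(t)^{\ell_j}}{\ell_j\,t^{2\ell_j}}\\&=\frac{6N}{\tau_{g,n}}\,[t^n]\,V^{\rm cl}_{g-m}(\boldsymbol\ell;t)\prod_{j=1}^m\frac1{\ell_jR(t)^{\ell_j}}.\end{aligned}$$
Since $1/R(t)=(1-2S(t))/t$, rule (20) applies. With (21) and Lemma 5, it gives
$$\mathbb EY\to\prod_{j=1}^m\frac{\Psi u_{\ell_j}^2}{\ell_jR^{\ell_j}}.$$
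We have $\sigma^2/R=4\cosh^2(\kappa/2)$, so $z_\pm=\sqrt R\,e^{\pm\kappa/2}$. Also $\Psi=(z_+-z_-)^2$. Hence
$$\Psi u_\ell^2=(z_+^\ell-z_-^\ell)^2=2R^\ell\big(\cosh(\kappa\ell)-1\big),$$
and therefore
$$2^{-m}\,\mathbb EY\longrightarrow\prod_{j=1}^m\frac{\cosh(\kappa\ell_j)-1}{\ell_j}. \tag{22}$$

Let $Y'$ be the number of ordered tuples of distinct primitive unoriented classes with lengths $\ell_1,\dots,\ell_m$. We claim that, for $N$ large, $Y=2^mY'$ on the event of Lemma 9 for $T$.

On that event, the central curves of the annuli are linearly independent in homology, because the complement is connected. Every non-contractible closed walk of length at most $L$ is homotopic to a power of one of them. So the primitive unoriented classes of length $\ell\le L$ correspond bijectively to the annuli whose shortest essential cycle has length $\ell$.

Given $m$ distinct such annuli, take in each the region between its leftmost and rightmost shortest cycles. These regions are disjoint tight annuli. Cutting them out leaves a connected map of genus $g-m\ge1$ with simple disjoint boundaries.

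These boundaries are strictly tight. Indeed, a competing walk of no greater length would be a shortest essential cycle in the same annulus. By extremality it would be one of the two contours, and the two contours are not homotopic after cutting. We thus obtain $2^m$ band systems, one for each labelling of the sides.

Conversely, take a band system. The gluing cycles $\gamma^-,\gamma^+$ of $B_j$ are homotopic and non-separating, so they lie in one annulus $A$ of Lemma 9. The band is the part of $A$ between them, since the rest of $T$ has positive genus. Different bands lie in different annuli, because the core is connected.

Say that $\gamma^-$ is on the left, and let $\gamma$ be a shortest essential cycle in $A$. By (A3) and the minimality of $\gamma$, we have $|\gamma\wedge\gamma^-|\le|\gamma^-|$. Strict tightness forces $\gamma\wedge\gamma^-=\gamma^-$, so $\gamma$ is weakly right of $\gamma^-$. Similarly, it is weakly left of $\gamma^+$. Thus $\gamma$ lies in $B_j$, and tightness gives $|\gamma|=\ell_j$. So $\gamma^\pm$ are the extreme shortest cycles of $A$. This proves the claim.

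Finally, $Y\le\Xi^{2m}$ and $Y'\le\Xi^m$. By Lemma 9 and the Cauchy–Schwarz inequality, the exceptional event contributes $o(1)$ to both expectations. Hence $\mathbb EY'$ converges to the right side of (22). The quantities $\mathbb EY'$ are the joint factorial moments of the $X_\ell$, so the Poisson convergence follows.

A shortest non-contractible closed walk is a simple cycle, and is therefore primitive. This gives the last assertion of Theorem 3. ∎
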